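\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\TAF}{\mathrm{TAF}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bY}{\overline{\mathcal Y}}
\newcommand{\Oder}{\mathcal O^{der}}
\newcommand{\Kos}{\mathsf K}

\begin{document}

\title[Topological automorphic forms on Shimura curves]
{The homotopy type of topological automorphic forms on Shimura curves}
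\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $2$-adic homotopy type of the spectrum of topological
automorphic forms on every Shimura curve whose discriminant is odd and has a
prime factor congruent to $1$ mod $4$. It is a wedge of invertible
$\Tmf_0(3)$-modules with explicit multiplicities; at discriminant $15$ there
are two summands. We obtain similar splittings at odd primes, and we identify
the spectrum attached to an Atkin-Lehner quotient of the curve of
discriminant $15$.
\end{abstract}

\maketitle

\section{Introduction}

The coefficient groups of a cohomology theory do not record the operations
that link them. When two calculations of homotopy groups give the same answer,
it is therefore a separate problem to decide whether the spectra are
equivalent. For spectra built from algebraic geometry, one usually produces a
comparison from a map of moduli that respects formal groups. This paper
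concerns a family of examples where no such map is at hand and the spectra can
be compared all the same.

A theorem of Lurie attaches $E_\infty$ ring spectra to suitable families of
$p$-divisible groups, and Behrens and Lawson used it to define topological
automorphic forms \cite{taf}. Among the simplest compact examples are the
Shimura curves. Hill and Lawson studied those of discriminants $6$, $10$, and
$14$ at odd primes \cite{shimc}. Lawson then computed the $2$-primary homotopy
groups at discriminant $15$ \cite{lawson}. He found a copy of the calculation
of Mahowald and Rezk for level $\Gamma_0(3)$ \cite{mr}, together with a twisted
copy, and left open whether this reflects a relation between the spectra. All
of these calculations start from equations for one particular curve.

We show that the resemblance comes from an equivalence of spectra, and that it
persists for all odd discriminants outside a set of density zero. No equations
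are needed for this.

Here is the setting. Let $D>1$ be the discriminant of an indefinite quaternion
algebra over $\mb Q$ with maximal order $\Lambda$, and let $p$ be a prime not
dividing $D$. The stack $\cX^D$ over $\mb Z_p$ classifies abelian surfaces with
$\Lambda$-action. Its $p$-completion carries a sheaf $\Oder$ of $E_\infty$ ring
spectra with $\pi_{2k}\Oder=\omega^k$, and $\TAF^D$ is the spectrum of global
sections \cite[Section~2]{shimc}. Write $g$ for the genus of the curve and
$e_2$, $e_3$ for its numbers of elliptic points of orders $2$ and $3$.

Our main goal is at $p=2$. The group $C_2$ acts on $\Tmf_1(3)$, and with $\rho$
the regular representation we put
\[
T_k=(\Sigma^{k\rho}\Tmf_1(3))^{hC_2}.
\]
These are invertible modules over $T_0=\Tmf_0(3)$, studied by Hill and Meier
\cite{hm}. Let $h$ be the dimension of the space of mod $2$ automorphic forms
of weight one. If $D$ is odd and has a prime factor congruent to $1$ mod $4$,
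Theorem~\ref{thm:main} gives a $2$-adic equivalence
\[
\TAF^D\simeq T_0\vee T_1^{h-1}\vee T_2^{g-h}\vee T_3^{g+e_3-3}\vee
T_4^{g-h}\vee T_5^{h-1}\vee T_6,
\]
where exponents count wedge summands. In particular,
\[
\TAF^{15}\simeq \Tmf_0(3)\vee(\Sigma^{6\rho}\Tmf_1(3))^{hC_2}.
\]
The homotopy groups for all of these discriminants are described in
Corollary~\ref{cor:groups}.

The second goal is at odd primes (Theorem~\ref{thm:odd}). For $p\geq5$ and every
$D$, the spectrum $\TAF^D$ is an explicit wedge of suspensions of $\Tmf$. For
$p=3$ it is a wedge of suspensions of $\Tmf_0(2)$, provided that $D$ has a prime
factor congruent to $1$ mod $3$.

The last goal is the Atkin-Lehner quotient considered in \cite{lawson}.
Theorem~\ref{thm:w} gives a $2$-adic equivalence
\[
(\TAF^{15})^{w_{15}}\simeq\Tmf_0(3)\vee KO\vee KO.
\]
This also corrects a degree shift in the final theorem of that paper
(Remark~\ref{rmk:shift}).

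Our method is to extend homotopy classes to maps out of $BP\langle2\rangle$.
The idea of doing so by showing that odd-degree obstructions vanish goes back to
Adams and Priddy \cite{ap}. It was developed for $BP\langle n\rangle$ by
Angeltveit and Lind \cite{al} and by Lee \cite{lee}, who deduced that $\tmf$
splits into suspensions of $BP\langle2\rangle$ for $p\geq5$. These authors use
the Adams spectral sequence. We use Serre duality on the curve, which requires
no knowledge of mod $p$ cohomology and is compatible with the action of $C_2$.

The closest earlier splitting is due to Meier \cite{meier}. He decomposes
$\Tmf_0(n)$ at $2$ into the same spectra $T_k$ when $n$ is odd,
$4\nmid\varphi(n)$, and a cohomology group in weight one vanishes. His argument
uses the $\Tmf$-module structure, which Shimura curves do not supply, but we
borrow his method for transporting the differentials of Hahn and Shi \cite{hs}.
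We make no assumption in weight one. The spectrum of a double cover of $\cX^D$
is built from two wedges by an attaching map which sees weight one, and we show
that this map always becomes null on homotopy fixed points.

Our equivalences are additive; we make no claim about ring structures. We also
do not treat the remaining discriminants at $p=2$ and $p=3$, where there are
automorphisms of order $4$ or $3$ respectively. In particular, the $3$-primary
question raised in \cite{shimc} about discriminant $10$ is not addressed.

Throughout, spectra, wedges and smash products are $p$-completed. Equivariant
means Borel equivariant. We say {\em local} for $(K(1)\vee K(2))$-local. Spectra
that are bounded above are $K(n)$-acyclic for $n>0$, so a map which is an
isomorphism on mod $p$ homotopy in all large degrees is a local equivalence.
Classes in degree $2k$ have {\em weight} $k$, and the $v_i$ are the Hazewinkel
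generators.

\section{Tame curves}

We first isolate what modular curves and Shimura curves have in common.

\begin{defn}
Let $\cY$ be a smooth, proper Deligne-Mumford stack over $\mb Z_p$ whose fibers
are geometrically connected curves, with special fiber $\bY$ and cotangent bundle
$\kappa$. Suppose that the structure sheaf of its $p$-completion is lifted to a
sheaf $\Oder$ of even, weakly periodic $E_\infty$ ring spectra, and write
$\omega=\pi_2\Oder$. We call $\cY$ a {\em tame curve} if
\begin{enumerate}
\item the automorphism group of each geometric point of $\bY$ acts faithfully on
$\omega$, and so has order prime to $p$;
\item the formal group has height at most $2$, and the zero scheme of
$v_1\in H^0(\bY;\omega^{p-1})$ is nonempty, finite and reduced. We call it the
supersingular locus.
\end{enumerate}
When $p=2$, a {\em Real structure} is an action of $C_2$ on $\Oder$ which is
trivial on $\pi_0$ and induces $[-1]$ on the formal group.
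\end{defn}

A {\em chart} is a nonempty open substack $U$ of the $p$-completion which omits
at least one point. Its coarse space is affine. The ring $R=\Oder(U)$ is even,
Landweber exact and local. By (1), quasi-coherent sheaves on the special fiber of
$U$ are equivalent to graded $R_*/p$-modules.

We can always cover $\cY$ by two charts which both contain the supersingular
locus. The spectrum $E$ of global sections is therefore local, and
\[
\pi_{2k}E=H^0(\cY;\omega^k),\qquad \pi_{2k-1}E=H^1(\cY;\omega^k).
\]
The same holds for $E/p$ and $\bY$. The spectra $L_{K(1)}E$ and $L_{K(2)}E$ are
even rings: they are the sections over the ordinary locus and the completion
along the supersingular locus.

The modular examples are $\Tmf$ for $p\geq5$, $\Tmf_0(2)$ for $p=3$, and
$\Tmf_1(3)$ for $p=2$ \cite{hl}. They come from weighted projective lines with
weights $(4,6)$, $(2,4)$, and $(1,3)$, on which $\omega=\mathcal O(1)$ and
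$\kappa$ is $\omega^{-10}$, $\omega^{-6}$, and $\omega^{-4}$ respectively. The
last has a Real structure, and we abbreviate it to
\[
B=\Tmf_1(3).
\]

\section{Double covers}\label{sec:covers}

We use the following facts from \cite[Section~2]{shimc}. The stack $\cX^D$ is
smooth and proper with geometrically connected fibers, and
$\kappa\cong\omega^2$. The $\Lambda$-linear endomorphisms of a geometric point
form an order in $\mb Q$, an imaginary quadratic field, or a definite quaternion
algebra. The deformations of a point are those of its $1$-dimensional
$p$-divisible group of height $2$. By Lubin-Tate theory the zeros of $v_1$ are
then simple. They exist because $\cX^D_{\mb C}$ is hyperbolic, so that $\omega$
has positive degree.

For a prime $q\mid D$, let $\mathfrak m_q\subset\Lambda$ be the ideal with
quotient $\mb F_{q^2}$. The $\mathfrak m_q$-torsion of the universal abelian
surface $\cA$ defines a character
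$\alpha_q\colon\pi_1^{et}(\cX^D)\to\mb F_{q^2}^\times$. By the Weil pairing its
norm is the cyclotomic character $p^{\deg}$, where $\deg$ is the map to
$\pi_1^{et}(\mb Z_p)=\widehat{\mb Z}$. For $q$ odd, choose
$\beta_q\in\mb F_{q^2}$ of norm $p$ and define
\[
\sigma_q=(\alpha_q\beta_q^{-\deg})^{(q+1)/2}\colon\pi_1^{et}(\cX^D)\to\{\pm1\}.
\]
For $D=15$ these are the characters of \cite[Section~7]{lawson}, twisted so as to
be defined over $\mb Z_2$. On the automorphism $-1$, the character $\sigma_q$
takes the value $-1$ exactly when $q\equiv1$ mod $4$.

\begin{prop}\label{prop:tame}
The stack $\cX^D$ is a tame curve if $p\geq5$, or if $p=3$ and $D$ has a prime
factor $q\equiv1$ mod $3$.

If $p=2$ and $\sigma\colon\pi_1^{et}(\cX^D)\to\{\pm1\}$ is a character with
$\sigma(-1)=-1$, the associated double cover $\cY$ is a tame curve with a Real
structure, and $\TAF^D\simeq E^{hC_2}$.
\end{prop}

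\begin{proof}
An automorphism $\alpha$ of order $n>1$ lies in a domain, so
$1+\alpha+\dots+\alpha^{n-1}=0$. If $p\nmid n$, it therefore acts nontrivially on
$\omega$. It remains to exclude automorphisms of order $p$. There are none for
$p\geq5$, since $\alpha$ is at most quadratic over $\mb Q$. One of order $3$ would
act on the $\mathfrak m_q$-torsion by an element of order $3$ and norm $1$, forcing
$3\mid q+1$.

For $p=2$, the only automorphism of order $2$ is $-1$. The character $\sigma$
splits off this central subgroup, giving $\cX^D\cong\cY\times BC_2$. Thus $\cY$
has automorphism groups of odd order, and the sheaf on $\cX^D$ amounts to a sheaf
on $\cY$ with an action of $C_2$ through $[-1]$.
\end{proof}

\section{Automorphic forms mod $p$}

Write $S=\mb F_p[v_1,v_2]$ and $W=S/(v_1^\infty,v_2^\infty)$, so that $W$ has basis
$v_1^{-i}v_2^{-j}$ with $i,j\geq1$.

\begin{prop}\label{prop:free}
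Let $\mathcal L$ be a line bundle of positive degree on the special fiber of a tame
curve, and let $A=\bigoplus H^0(\bY;\mathcal L^k)$. Suppose that $v_1,v_2\in A$ have
positive weight and no common zero. Then $A$ is a finite free $S$-module, and
$\bigoplus H^1(\bY;\mathcal L^k)\cong A\otimes_SW$.
\end{prop}

\begin{proof}
The ring $A$ is a domain. The quotient $A/v_1$ is bounded below and embeds in the
sections over the zero scheme of $v_1$, which form a finite
$\mb F_p[v_2^{\pm1}]$-module. So $A/v_1$ is finite and free over $\mb F_p[v_2]$,
which gives the first claim. The second follows from the \v Cech complex for the
cover by $\{v_1\neq0\}$ and $\{v_2\neq0\}$.
\end{proof}

From now on $A$ denotes $\bigoplus H^0(\bY;\omega^k)$. In all of our examples
$\kappa\cong\omega^c$ with $c\leq2$. By Serre duality, $H^1(\cY;\omega^k)$ then
vanishes for $k\geq3$, while $H^1(\cY;\omega^2)$ is $\mb Z_p$ if $c=2$ and zero
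otherwise. In particular, every element of $A$ of weight $k\geq2$ lifts to
$\pi_{2k}E$.

\begin{prop}\label{prop:v2}
If $\kappa\cong\omega^c$ with $c\leq2$, the nowhere vanishing section $v_2$ on the
supersingular locus extends to $\bY$. Hence $A$ is finite and free over $S$.
\end{prop}

\begin{proof}
The obstruction lies in $H^1(\bY;\omega^{p^2-p})$, so we may assume that $p=2$.
Choose local coordinates on the formal group. The formulas
\begin{equation}\label{eq:units}
\eta_R(v_1)=v_1+2t_1,\qquad \eta_R(v_1^2)=v_1^2+4(t_1^2+v_1t_1),
\end{equation}
and $\eta_R(v_2)\equiv v_2+v_1(t_1^2+v_1t_1)$ mod $2$ show that the obstruction is
the reduction of a class in $H^1(\cY;\omega^2)$ killed by $4$. That group is
torsion-free.
\end{proof}

\begin{cor}\label{cor:count}
Let $p=2$ and let $\cY$ be a double cover as in Proposition~\ref{prop:tame}. An
$S$-basis of $A$ has
\[
1,\quad h-1,\quad g-h,\quad g+e_3-3,\quad g-h,\quad h-1,\quad 1
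\]
elements in weights $0,\dots,6$ respectively, and none in other weights.
\end{cor}

\begin{proof}
Let $d_k=\dim A_k$. Then $d_0=1$, $d_1=h$, and $d_2=g$. For $k\geq3$ we may compute
over $\mb C$, where $\cY$ is an orbifold of genus $g$ with $e_3$ points of order $3$
and $\omega^2\cong\kappa$. Riemann-Roch gives
\begin{equation}\label{eq:dk}
d_k=(k-1)(g-1)+e_3\lfloor k/3\rfloor\qquad(k\geq3).
\end{equation}
Now multiply $\sum d_kx^k$ by $(1-x)(1-x^3)$.
\end{proof}

\section{A vanishing theorem}

For odd $p$ let $b=BP\langle2\rangle$. For $p=2$ let $b=\tmf_1(3)$. This is a Real
oriented ring with $\pi_*b=\mb Z_2[v_1,v_2]$, and it has an equivariant ring map
$b\to B$ which is an underlying connective cover \cite{ln,hm}. Thus $B$ is the
localization of $b$.

In either case $BP_*(b/p)$ is the quotient of $(BP_*/p)[t_1,t_2,\dots]$ by elements
$r_k=\eta_R(v_{k+2}-f_k(v_1,v_2))$, $k\geq1$, for certain polynomials $f_k$. The
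formula for the right unit \cite[4.3.1]{rav} gives
\begin{equation}\label{eq:rk}
r_k\equiv v_1t_{k+1}^p+v_2t_k^{p^2}+\sum_{i=3}^{k+2}v_it_{k+2-i}^{p^i}
\mod(v_1,v_2,\dots)^2,
\end{equation}
where $t_0=1$.

Let $Z$ be the $4(p-1)$-skeleton of $BP$. It has three cells, corresponding to $1$,
$t_1$, and $t_1^2$. For $R$ the sections over a chart of a tame curve, the map
$R_*(Z/p)\to R_*(b/p)$ is injective. Indeed, for reasons of weight $r_k/v_1$ is monic
of degree $p$ in $t_{k+1}$, with coefficients involving only $t_1,\dots,t_k$. So
$v_1^{-1}R_*(b/p)$ is faithfully flat over $v_1^{-1}(R_*/p)[t_1]$.

Let $\cB$ be the quasi-coherent sheaf $\pi_0(\Oder/p\wedge b/Z)$ on $\bY$. On a chart
it corresponds to the quotient of $(R_*/p)[t_1,t_2,\dots]/(r_1,r_2,\dots)$ by the span
of $1,t_1,t_1^2$.

\begin{prop}\label{prop:vanish}
On any tame curve, $H^0(\bY;\cB\otimes\omega^j)=0$ for all $j\leq2$.
\end{prop}

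\begin{proof}
We begin by finding a global coordinate. The sheaves $\cB$ and $\omega$ are pulled
back from the moduli of formal groups, and the absolute Frobenius of $\bY$ is
faithfully flat. So we may replace the formal group by its pullback along a power of
Frobenius. (We will not use that $v_1$ has simple zeros.) This replaces $\omega$ by a
large power, and lets us assume that $H^1(\bY;\omega^k)=0$ for all $k>0$. These groups
contain the successive obstructions to choosing a coordinate. We thus obtain a graded
formal group law over $A$, which we may take to be $p$-typical.

Proposition~\ref{prop:free} applies to the resulting elements $v_1,v_2\in A$. Each
basis element $x$ gives a nonzero class $x/v_1v_2$ in $H^1$, so its weight is at most
that of $v_1v_2$. This is less than the weight of $v_3$. Writing $I=(v_1,v_2)$, and
$A_+$ for the ideal of elements of positive weight, we conclude that $v_i\in IA_+$ for
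$i\geq3$. By \eqref{eq:rk},
\begin{equation}\label{eq:leading}
r_k\equiv\bar r_k\mod IA_+,\qquad\text{where }\bar r_k=v_1t_{k+1}^p+v_2t_k^{p^2}.
\end{equation}

Next we reduce to a statement about Koszul homology. Let $\Kos$ be the Koszul complex
of $r_1,r_2,\dots$ on $A[t_1,t_2,\dots]$, with its zeroth term divided by
$A\{1,t_1,t_1^2\}$. It is a complex of free $A$-modules which vanishes in weights at
most $2$. The associated complex of sheaves has zeroth homology $\cB$. As $\bY$ has
cohomological dimension one, the graded hypercohomology $\mb H^0$ of this complex maps
onto $\bigoplus_jH^0(\bY;\cB\otimes\omega^j)$. Hypercohomology is computed by the two
middle terms of the exact sequence
\[
0\to\Kos\to v_1^{-1}\Kos\oplus v_2^{-1}\Kos\to(v_1v_2)^{-1}\Kos\to\Kos\otimes_SW\to0,
\]
and therefore
\begin{equation}\label{eq:hyper}
\mb H^0\cong H_1(\Kos\otimes_SW)\quad\text{in weights at most }2.
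\end{equation}

Give $v_1^{-i}v_2^{-j}$ pole order $i+j$, and let the $m$th stage of a filtration of
$\Kos_n\otimes_SW$ consist of the elements of pole order at most $m+n$. The
differential preserves this filtration because each $r_k$ is divisible by $I$, that is,
lies in $IA[t_1,t_2,\dots]$. The filtration is exhaustive, and is bounded below for each
$n$. Its associated graded is a complex of $A/I$-modules, which we filter again by
powers of the nilpotent ideal $A_+/I$. By \eqref{eq:leading} the final associated
graded is
\[
(A/I)\otimes_{\mb F_p}(\Kos^0\otimes_SW),
\]
where $\Kos^0$ is defined like $\Kos$, using $S$ and the $\bar r_k$. As $A/I$ lies in
nonnegative weights, it suffices to show that $H_1(\Kos^0\otimes_SW)$ vanishes in
weights at most $2$.

This last case can be solved explicitly. Put $y_0=t_1^p$ and $m_k=(p^k-1)/(p-1)$, and
define
\[
M=S[t_1,t_2,\dots,y_1,y_2,\dots]\big/
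\big(y_{k-1}^p-v_1y_k,\ t_{k+1}^p-(-v_2)^{m_k}y_k\ :\ k\geq1\big).
\]
Since $m_k=1+pm_{k-1}$, each $\bar r_k$ vanishes in $M$. The resulting map
$S[t_1,t_2,\dots]/(\bar r_k)\to M$ becomes an isomorphism on inverting $v_1$ or $v_2$:
one of the two families of relations then defines the $y_k$, and the other becomes
equivalent to the vanishing of the $\bar r_k$. After either localization the $\bar r_k$
form a regular sequence, being unit multiples of monic polynomials in $t_{k+1}$ or in
$t_k$.

The weights of $y_1,y_2,\dots$ are strictly increasing and start from
$(p-1)(p^2-1)\geq3$. Imposing only the relations with $k\leq n$ on
$t_1,\dots,t_{n+1},y_1,\dots,y_n$ gives a tower of monic extensions of $S[y_n]$. Letting
$n$ grow, we see that $M$ is $S$-free on the monomials in $t_1,t_2,\dots,y_0,y_1,\dots$
with all exponents less than $p$. So $M'=M/S\{1,t_1,t_1^2\}$ is free on generators of
weight at least $3$.

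The map $\Kos^0\to M'$ is a quasi-isomorphism after inverting $v_1$ or $v_2$. Hence the
group $\mb H^0$ for $\Kos^0$ is $M'$ itself, and \eqref{eq:hyper} for $\Kos^0$ completes
the proof.
\end{proof}

The following is a version of Pontryagin's criterion for freeness.

\begin{cor}\label{cor:bundles}
The sheaf $\cB$ is the union of vector bundles $\cV_1\subset\cV_2\subset\cdots$ with
locally free quotients $\cV_{n+1}/\cV_n$. In particular, it is projective on each chart.
\end{cor}

\begin{proof}
Automorphism groups act faithfully on $\omega$. So there is a finite sum $\mathcal E$ of
bundles $\omega^j$, $j\leq2$, such that every coherent torsion sheaf $\mathcal T$ has
length at most $\dim H^0(\mathcal T\otimes\mathcal E)$. Since
$H^0(\cB\otimes\mathcal E)=0$, the sheaf $\cB$ is torsion-free. For the same reason, if
$\cV\subset\cV'\subset\cB$ are coherent of equal rank, then $\cV'/\cV$ has length at most
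$\dim H^1(\cV\otimes\mathcal E)$. The saturation of a coherent subsheaf is therefore
coherent. Write $\cB$ as a countable increasing union of coherent subsheaves and saturate
them.
\end{proof}

\section{Real structures}

In this section $p=2$ and $\cY$ is a tame curve with a Real structure. Following
\cite{hm}, a $C_2$-spectrum $X$ is {\em strongly even} if its underlying homotopy is
even, $\pi^{C_2}_{k\rho-1}X=0$, and $\pi^{C_2}_{k\rho}X\to\pi_{2k}X$ is an isomorphism,
for all $k$. The comparison with Lubin-Tate theory in the next proof is the one used for
modular curves in \cite{meier}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
$r$&$\cF_n$&$\pi_n\TAF^D$ for $n\geq4$\\
\hline
$0$&$\omega^k$&$\mb Z_2^{d_k}$\\
$1,2$&$\omega^{k+r}/2$&$(\mb Z/2)^{d_{k+r}}$\\
$3,5,6$&$\omega^{k+r}/(2,v_1)$&$(\mb Z/2)^{s_{k+r}}$\\
$4$&$\omega^{k+2}\oplus\omega^{k+4}/(2,v_1)$&
  $\mb Z_2^{d_{k+2}}\oplus(\mb Z/2)^{s_{k+4}}$\\
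$8$&$(2,v_1)\,\omega^{k+4}$&$\mb Z_2^{d_{k+4}}$\\
$9,10$&$\omega^{k+r-5}/2$&$(\mb Z/2)^{d_{k+r-5}}$\\
$12$&$\omega^{k+6}$&$\mb Z_2^{d_{k+6}}$\\
otherwise&$0$&$0$
\end{tabular}
\medskip
\caption{Homotopy in degree $n=2k+r$, where $8\mid k$ and $0\leq r<16$}
\label{tab:groups}
\end{table}

\begin{prop}\label{prop:real}
Let $U$ be a chart containing the supersingular locus and $R=\Oder(U)$. Then $R$ is
strongly even, and $\pi_nR^{hC_2}\cong H^0(U;\cF_n)$ naturally in $U$, for the sheaves
$\cF_n$ of Table~\ref{tab:groups}.
\end{prop}

\begin{proof}
The group $\pi_{2k}R$ is torsion-free and $C_2$ acts on it by $(-1)^k$. The
$RO(C_2)$-graded homotopy fixed point spectral sequence thus starts from
\[
R_*[a,u^{\pm1}]/(2a).
\]
Here $\pi_{2k}R$ is placed in degree $k\rho$, the class $u$ has degree $4-2\rho$, and $a$
has degree $1-\rho$ and filtration $1$.

Completing at the geometric supersingular points gives an equivariant ring map from $R$ to
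a finite product of height $2$ Lubin-Tate spectra over $\overline{\mb F}_2$. By the
Goerss-Hopkins-Miller theorem, $C_2$ acts on each factor as the central subgroup of the
stabilizer group. For these spectra Hahn and Shi \cite[Theorem~1.2]{hs} show that $a$ and
the coefficients are permanent cycles, and that the differentials are generated by
\[
d_3(u)=v_1a^3,\qquad d_7(u^2)=v_2a^7.
\]

The map on coefficients is injective, and remains so mod $2$ and mod $(2,v_1)$. It is
therefore injective on $E_2$-pages, and $d_3$ has the same form for $R$. In filtrations at
least $3$, the $E_4$-page then agrees with $R_*/(2,v_1)[a,u^{\pm2}]$, and so the map is
still injective there. Hence the differentials through $d_7$ also have the same form for $R$.

As $v_2$ is a unit mod $(2,v_1)$, the $E_8$-page consists of the classes $xa^su^j$ with
\begin{itemize}
\item $j\equiv0$ mod $4$, and $x$ in $R_*$ for $s=0$, in $R_*/2$ for $s=1,2$, or in
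$R_*/(2,v_1)$ for $3\leq s\leq6$;
\item $j\equiv2$ mod $4$, and $x$ in $(2,v_1)R_*$ for $s=0$, or in $v_1(R_*/2)$ for
$s=1,2$;
\item $j$ odd, $s=0$, and $x\in2R_*$.
\end{itemize}
No further differentials are possible. The degree of $xa^su^j$ is congruent to $s+4j$
modulo $\mb Z\rho$, which proves strong evenness. The degree is the integer $s+4j$ when
$x$ has weight $s+2j$, and this gives the table. The only extension problem is for $r=4$,
where the transfer provides a natural splitting.
\end{proof}

\begin{cor}\label{cor:groups}
Suppose that $D$ is odd and has a prime factor congruent to $1$ mod $4$, and let $\cY$ be
a double cover as in Proposition~\ref{prop:tame}. For all $n$ there is an exact sequence
\[
0\to H^1(\cY;\cF_{n+1})\to\pi_n\TAF^D\to H^0(\cY;\cF_n)\to0.
\]
For $n\geq4$ the groups are those of Table~\ref{tab:groups}. There $d_2=g$, the higher
$d_k$ are given by \eqref{eq:dk}, and $s_k=d_k-d_{k-1}$.
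\end{cor}

\begin{proof}
The sequence is the Mayer-Vietoris sequence for two charts. For $n\geq4$, the sheaf
$\cF_{n+1}$ is built from sheaves with finite support and from $\omega^k$ or $\omega^k/2$
with $k\geq3$, so its $H^1$ vanishes. Likewise $H^0(\omega^k/(2,v_1))$ has dimension $s_k$
for $k\geq4$.
\end{proof}

\section{Maps out of $BP\langle2\rangle$}

We can now show that maps out of $b$ are controlled by its first three cells.

\begin{prop}\label{prop:extend}
Let $\cY$ be a tame curve with $\kappa\cong\omega^c$, and let $k\geq c-2$. Then, of the
restriction maps
\[
[\Sigma^{2k}b,E]\to[\Sigma^{2k}Z,E],\qquad
[\Sigma^{2k}b,\Sigma E]\to[\Sigma^{2k}Z,\Sigma E],
\]
the first is surjective and the second is bijective. If $\cY$ has a Real structure, the
same is true with the two sources replaced by $[\Sigma^{k\rho}b,E]^{C_2}$ and
$[\Sigma^{k\rho}b,\Sigma E]^{C_2}$.
\end{prop}

\begin{proof}
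Cover $\cY$ by two charts containing the supersingular locus. Let $U$ be either one or
their intersection, and let $R=\Oder(U)$. By Corollary~\ref{cor:bundles}, the mod $p$
homotopy groups of $R\wedge b/Z$ and $R\wedge b$ are even and projective over $R_*/p$. By
the Eilenberg swindle they become free after adding a free module. Lifting a basis shows
that both $R$-modules are retracts of free modules on even generators. So the function
spectra $F(b/Z,R)$ and $F(b,R)$ have even, torsion-free, $p$-complete homotopy, and
\[
\pi_{2k}F(b/Z,R)/p\cong\mathrm{Hom}_U(\cB,\omega^k/p).
\]

The group $\pi_{2k-1}F(b/Z,E)$ is the cokernel of the Mayer-Vietoris map on $\pi_{2k}$.
Mod $p$, that map is the inverse limit of the \v Cech differentials of the bundles
$\cV_n^\vee\otimes\omega^k$. By Serre duality and Proposition~\ref{prop:vanish},
\[
H^1(\bY;\cV_n^\vee\otimes\omega^k)^\vee\cong H^0(\bY;\cV_n\otimes\omega^{c-k})=0.
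\]
So these differentials are surjective. Their kernels are finite, and hence their limit is
surjective too. By completeness, $\pi_{2k-1}F(b/Z,E)=0$.

This shows that the first restriction is surjective and the second is injective. For $U$
the intersection, the maps
\[
\pi_{2k}F(b,R)\to\pi_{2k}F(Z,R)\to\pi_{2k-1}F(Z,E)
\]
are onto by evenness. Their composite factors through the second restriction, which is
therefore surjective.

Now suppose that $\cY$ has a Real structure. The ring $R$ is strongly even by
Proposition~\ref{prop:real}, and so it is Real orientable \cite[Lemma~3.3]{hm}. The ring
$\pi_*(R\wedge b)/2$ is generated by $R_*$ and the image of $\pi_*(MU\wedge MU)$ under the
two Real orientations. All classes in $\pi_{2i}(MU\wedge MU)$ lift to equivariant classes of
degree $i\rho$ \cite{hk}, and so the same is true of $\pi_{2i}(R\wedge b)/2$. The basis above
can thus be lifted equivariantly. It follows that $F(b,R)$ is an equivariant retract of a
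product of spectra $\Sigma^{i\rho}R$, and is strongly even.

Comparing the equivariant and underlying Mayer-Vietoris sequences, we find that
$\pi^{C_2}_{k\rho}F(b,E)\to\pi_{2k}F(b,E)$ is surjective and
$\pi^{C_2}_{k\rho-1}F(b,E)\to\pi_{2k-1}F(b,E)$ is bijective.
\end{proof}

These maps need not respect any module structure. The following standard observation
provides as much linearity as we need.

\begin{prop}\label{prop:linear}
Let $X$ and $X'$ be $BP$-modules in the homotopy category. Any map of spectra
$f\colon X\to X'$ induces a $v_1$-linear map on $\pi_*/p$ and a $v_2$-linear map on
$\pi_*/(p,v_1)$.
\end{prop}

\begin{proof}
The map $f_*$ is the composite of the Hurewicz map
$\pi_*X\to BP_*BP\otimes_{BP_*}\pi_*X=BP_*X$ with two $BP_*$-linear maps
$BP_*X\to BP_*X'\to\pi_*X'$. The Hurewicz map has the stated linearity because
$\eta_R(v_n)\equiv v_n$ mod $(p,\dots,v_{n-1})$.
\end{proof}

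For $X$ a finite wedge of even suspensions of global sections of tame curves, write
\[
A_X=\pi_{2*}(X/p),\qquad H_X=\pi_{2*-1}(X/p),\qquad\widehat A_X=\pi_{2*}(L_{K(2)}X/p).
\]
The chromatic fracture square gives an exact sequence
\[
0\to A_X\to v_1^{-1}A_X\oplus\widehat A_X\to v_1^{-1}\widehat A_X\to H_X\to0,
\]
natural for all maps of spectra. Its middle terms come from the $BP$-modules $L_{K(1)}X$,
$L_{K(2)}X$, and $L_{K(1)}L_{K(2)}X$. It exhibits $H_X$ as the cokernel of an inclusion
$A_X/v_1^\infty\to\widehat A_X/v_1^\infty$ of $v_1$-divisible modules. We deduce the
following.

\begin{cor}\label{cor:linear}
A map between two such spectra is $v_1$-linear on $A_X$, $\widehat A_X$, and $H_X$, and is
$v_2$-linear on $\widehat A_X/v_1$. The module $H_X$ is $v_1$-power torsion, and the kernel
of $v_1$ on it is naturally isomorphic to the cokernel of the inclusion
$A_X/v_1\to\widehat A_X/v_1$.\qed
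\end{cor}

\section{Homotopy type of $\TAF^D$}

\subsection{Odd primes}

We treat these first, as neither group actions nor odd weights intervene.

\begin{thm}\label{thm:odd}
If $p\geq5$, then
\[
\TAF^D\simeq\bigvee_{j=0}^6(\Sigma^{4j}\Tmf)^{n_j},
\]
where $n_j=n_{6-j}$ and
\[
n_0=1,\quad n_1=g,\quad n_2=3g-4+e_2+e_3,\quad n_3=4g-6+e_2+2e_3.
\]
If $p=3$ and $D$ has a prime factor congruent to $1$ mod $3$, then
\[
\TAF^D\simeq\bigvee_{j=0}^4(\Sigma^{4j}\Tmf_0(2))^{n_j},\qquad
(n_0,\dots,n_4)=(1,\ g-1,\ 2g-4+e_2,\ g-1,\ 1).
\]
\end{thm}

\begin{proof}
Let $\cY$ be either the Shimura curve or the modular curve in the statement. The
automorphism $-1$ kills the cohomology in odd weights. Choose an $S$-basis $x_i$ of $A$
containing $1$, with weights $k_i$. Each $x_i$ lifts to $\pi_{2k_i}E$.

The only positive odd degree in which $E$ can have homotopy is $3$. So the only possible
obstruction to extending $x_i$ over $\Sigma^{2k_i}Z$ is the image of $\alpha_1$, when $p=3$
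and $x_i=1$. It vanishes because $\pi_3E$ is torsion-free. Proposition~\ref{prop:extend} now
gives a map
\[
\bigvee\Sigma^{2k_i}b\to E.
\]
Apply Proposition~\ref{prop:linear} to its composite with $E\to L_{K(2)}E$. The induced map
$\bigoplus Sx_i\to A$ is $v_1$-linear and is an isomorphism mod $v_1$, so it is an
isomorphism. Thus $E$ is the localization of $\bigvee\Sigma^{2k_i}b$. (For $\Tmf$ this
follows from \cite{lee}.)

It remains to compare Poincar\'e series. For the Shimura curve, $\dim A_0=1$, $\dim A_2=g$,
and
\[
\dim A_{2j}=(2j-1)(g-1)+e_2\lfloor j/2\rfloor+e_3\lfloor2j/3\rfloor\qquad(j\geq2).
\]
Multiplying $\sum(\dim A_{2j})x^j$ by $(1-x^2)(1-x^3)$ gives the first list of $n_j$. In the
second case $e_3=0$, and we multiply by $(1-x)(1-x^2)$. The $n_j$ are nonnegative because
$e_2$ and $e_3$ are even and $12(g-1)+3e_2+4e_3>0$; for $p=3$ we also use that $g\geq1$, as
$v_1\in A_2$. Both sides of each claimed equivalence are therefore the same wedge of
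suspensions of the localization of $b$.
\end{proof}

\subsection{The double cover}

For the rest of the paper $p=2$, and $E$ is the spectrum of a double cover $\cY$ as in
Proposition~\ref{prop:tame}. Choose an $S$-basis $x_i$ of $A$ with weights $k_i$, and define
$C_2$-spectra
\[
N=\bigvee_{k_i\geq2}\Sigma^{k_i\rho}B,\qquad
Q=\bigvee_{k_i\leq1}\Sigma^{k_i\rho}B=B\vee(\Sigma^\rho B)^{h-1}.
\]
The odd homotopy of $B$ is $\mb Z_2[v_1,v_2]/(v_1^\infty,v_2^\infty)$, with top class in
degree $-9$. By Corollary~\ref{cor:count}, the odd homotopy of $N$ is thus $v_1$-divisible,
is $\mb Z_2$ in degree $3$, and vanishes in higher degrees.

\begin{prop}\label{prop:cofiber}
There is an equivariant cofiber sequence
\[
N\to E\to Q\xrightarrow{\ \delta\ }\Sigma N
\]
in which $E\to Q$ takes $1$ to $1\in\pi_0B$. The maps $\pi_3N\to\pi_3E$ and
$\pi_1(N/2)\to\pi_1(E/2)$ are isomorphisms.
\end{prop}

\begin{proof}
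If $k_i\geq2$, then $x_i$ lifts to $\pi_{2k_i}E$. It extends over $\Sigma^{2k_i}Z$, as $E$ has
no odd homotopy above degree $3$. By Proposition~\ref{prop:extend} it extends equivariantly
over $\Sigma^{k_i\rho}b$, and hence over the localization $\Sigma^{k_i\rho}B$. This defines
$N\to E$. Let $C$ be its cofiber.

We first find the homotopy of $C$. By Corollary~\ref{cor:linear}, the map
$\widehat A_N/v_1\to\widehat A_E/v_1=v_2^{-1}A/v_1$ is the inclusion of the
$\mb F_2[v_2^{\pm1}]$-span of part of the basis $x_i$. It follows that $A_N\to A_E$ is
injective. It also follows that $H_N\to H_E$ is injective on the kernel of $v_1$, and hence
injective. By Proposition~\ref{prop:free}, $H_N$ and $H_E$ have the same dimension in each
positive degree, since basis elements of weight at most $1$ contribute only to negative
degrees. Therefore
\[
\pi_{2*}(C/2)=A_E/A_N,\qquad\pi_n(C/2)=\pi_nC=0\quad\text{for odd }n>0.
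\]
This also proves the last sentence of the proposition, as $\pi_3N\to\pi_3E$ is a surjection
$\mb Z_2\to\mb Z_2$.

Next we construct a map $Q\to C$. The images of the $x_i$ of weight $1$ lift to $\pi_2C$, and
the unit of $E$ gives a class in $\pi_0C$. All of these extend over $\Sigma^{2k_i}Z$. For
$k\geq0$, consider the exact sequence
\[
[\Sigma^{k\rho}b,E]^{C_2}\to[\Sigma^{k\rho}b,C]^{C_2}\to
[\Sigma^{k\rho}b,\Sigma N]^{C_2}\to[\Sigma^{k\rho}b,\Sigma E]^{C_2}
\]
and its restriction to the nonequivariant sequence for $\Sigma^{2k}Z$.
Proposition~\ref{prop:extend} applies to $E$ with $c=2$. It applies to each summand of $N$
with $c=-4$, because $k-k_i\geq-6$. So restriction is surjective on the first term and
bijective on the last two. By the four lemma it is surjective on the second. We obtain an
equivariant map $f\colon Q\to C$ extending the chosen classes.

It remains to show that $f$ is an underlying equivalence. The composite
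$Q\to C\to\Sigma L_{K(2)}N$ is null. Indeed, $B\to L_{K(2)}B$ factors through the sections $R$
over a chart, and $F(b,R)$ is even. So $Q\to L_{K(2)}C$ lifts to $L_{K(2)}E$. In
$\widehat A_E$, the lift takes the generators of $Q$ to the corresponding $x_i$ modulo the
image of $\widehat A_N$.

By Proposition~\ref{prop:linear}, the map $N\vee Q\to L_{K(2)}E$ then induces an isomorphism on
$\widehat A/v_1$, and hence on $\widehat A$. Thus $f$ is a $K(2)$-equivalence. Since
$A_Q\subset\widehat A_Q$, the map $A_Q\to\pi_{2*}(C/2)$ is injective, and it is bijective by
counting dimensions. So $f$ is a map of local spectra which is an isomorphism on mod $2$
homotopy in positive degrees.
\end{proof}

\subsection{Fixed points}

The map $\delta$ is nonzero whenever some mod $2$ form of weight one fails to lift to $\cY$.
This failure does not affect the fixed points.

\begin{prop}\label{prop:null}
The map $\delta^{hC_2}\colon Q^{hC_2}\to\Sigma N^{hC_2}$ is null.
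\end{prop}

\begin{proof}
The generator $\gamma$ of $C_2$ is central, so it acts as a natural equivariant automorphism of
every Borel $C_2$-spectrum $X$. On the sphere with trivial action this automorphism is the
identity. As $X^{hC_2}$ is the spectrum of equivariant maps from the sphere to $X$, naturality
shows that $\gamma$ induces the identity of $X^{hC_2}$ up to homotopy. It therefore suffices to
write $\delta=(1-\gamma)\circ\delta'$ with $\delta'$ equivariant.

We do this on each summand $\Sigma^{k\rho}B$ of $Q$, where $k$ is $0$ or $1$.
Proposition~\ref{prop:extend} gives an isomorphism
\[
[\Sigma^{k\rho}B,\Sigma N]^{C_2}\cong[\Sigma^{2k}Z,\Sigma N]
\]
compatible with composition by $\gamma$. Since $N$ is a $b$-module, a map $\phi$ on the right is
the same as a $b_*$-linear map from $b_*Z$ to $\pi_*N$. The module $b_*Z\subset b_*BP$ is free on
$1$, $t_1$, and $t_1^2+v_1t_1$, and we record $\phi$ by its values
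\[
(x,y,z)\in\pi_{2k-1}N\times\pi_{2k+1}N\times\pi_{2k+3}N
\]
on these. The classes $v_1,v_1^2\in\pi_*BP$ lift to $Z$, and \eqref{eq:units} gives
\begin{equation}\label{eq:values}
\phi_*(v_1)=v_1x+2y,\qquad\phi_*(v_1^2)=v_1^2x+4z.
\end{equation}

Let $\gamma$ act on $b_*BP$ through $b$. It negates $v_1$ and fixes the spherical class
$v_1+2t_1$. So it sends $t_1$ to $t_1+v_1$ and fixes $t_1^2+v_1t_1$. On $\pi_{2j-1}N$ it acts by
$(-1)^j$. The linear map attached to $\gamma\circ\phi$ is the conjugate by $\gamma$ of the one
attached to $\phi$, and so
\[
\gamma\circ(x,y,z)=(-1)^k\,(x,\ -y-v_1x,\ z).
\]

Now let $(x,y,z)$ represent $\delta$. The image of $\delta_*$ maps to zero in $\pi_*E$. By
Proposition~\ref{prop:cofiber}, this image is therefore zero in $\pi_3N$ and consists of
multiples of $2$ in $\pi_1N$.

If $k=0$, then $x=0$ because the unit lifts to $E$. Equation~\eqref{eq:values} gives $4z=0$ in
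$\pi_3N=\mb Z_2$, so $z=0$. By divisibility, $y=v_1x'$ for some $x'$. Then
\[
(1-\gamma)\circ(x',0,0)=(0,v_1x',0)=(x,y,z).
\]

If $k=1$, then $z\in\pi_5N=0$, and $x=2x'$ for some $x'$. Equation~\eqref{eq:values} gives
$2v_1x'+2y=0$ in $\pi_3N$, so $y=-v_1x'$. Then
\[
(1-\gamma)\circ(x',0,0)=(2x',-v_1x',0)=(x,y,z).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $D$ is odd and has a prime factor $q\equiv1$ mod $4$. With
$T_k=(\Sigma^{k\rho}\Tmf_1(3))^{hC_2}$, there is an equivalence of $2$-complete spectra
\[
\TAF^D\simeq T_0\vee T_1^{h-1}\vee T_2^{g-h}\vee T_3^{g+e_3-3}\vee
T_4^{g-h}\vee T_5^{h-1}\vee T_6.
\]
In particular, $\TAF^{15}\simeq\Tmf_0(3)\vee T_6$.
\end{thm}

\begin{proof}
Use the double cover defined by $\sigma_q$. By Propositions~\ref{prop:tame}, \ref{prop:cofiber},
and \ref{prop:null}, we have $\TAF^D\simeq N^{hC_2}\vee Q^{hC_2}$. Corollary~\ref{cor:count}
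gives the multiplicities. For $D=15$ we have $g=1$ and $e_3=2$, and $h=1$ because $h-1$ and $g-h$
are nonnegative.
\end{proof}

\section{Homotopy type of $(\TAF^{15})^{w_{15}}$}

Now let $D=15$, and let $\cY$ be the double cover defined by $\sigma_3\sigma_5$. The Atkin-Lehner
involution $w_{15}$ sends $\cA$ to $\cA/\cA[\mathfrak m_3\mathfrak m_5]$. Dividing the quotient
isogeny by $\sqrt{-15}\in\mb Z_2$ lifts it to an involution of the $2$-divisible group, and so to
an action on $\TAF^{15}$ \cite{shimc,lawson}. We write $(\TAF^{15})^{w_{15}}$ for the homotopy
fixed points.

Here we use one explicit result of Lawson \cite[Sections~8 and~10]{lawson}. After a finite
unramified extension of $\mb Z_2$, the ring $H^0(\cY;\omega^*)$ is free on $1$ and $a_6$ over a
polynomial ring on $a_1$ and $a_3$, where subscripts are weights. One lift of $w_{15}$ fixes $a_1$
and $a_3$ and sends $a_6$ to $-a_6-(a_1^6+a_1^3a_3+a_3^2)$.

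\begin{prop}\label{prop:w}
The involution $w_{15}$ lifts to an involution $w$ of $(\cY,\Oder)$ commuting with $C_2$, with the
following properties. The invariants in $H^0(\cY;\omega^*)$ form a ring $P=\mb Z_2[a_1,a_3]$ with
$P/2=S$, and $H^0(\cY;\omega^*)$ is $P$-free on $1$ and a form $a_6$. If $\theta=a_6+wa_6$, then
$a_1$ and $\theta$ have no common zero, and
\[
a_1^{-1}P/(2,\theta)=F[v_1^{\pm1}]
\]
for an \'etale $\mb F_2$-algebra $F$ of dimension $2$.
\end{prop}

\begin{proof}
The $\mathfrak m_q$-torsion of $w_{15}\cA$ is $\cA[q]/\cA[\mathfrak m_q]$. A uniformizer identifies
this with $\cA[\mathfrak m_q]$, semilinearly for the Frobenius of $\mb F_{q^2}$. So $w_{15}$
replaces $\alpha_q$ by $\alpha_q^q$, and multiplies $\sigma_q$ by
$\alpha_q^{(q^2-1)/2}=\left(\frac2q\right)^{\deg}$. Both Legendre symbols are $-1$, so
$\sigma_3\sigma_5$ is invariant. Hence $\cY\to\cX^{15}/w_{15}$ is Galois of degree $4$.

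A point with complex multiplication by $\sqrt{-15}$ is fixed by $w_{15}$
\cite[Section~3]{lawson}. In the quotient stack it has the automorphisms $\pm1$ and
$\pm\vartheta/\sqrt{-15}$, where $\vartheta$ is an endomorphism with square $-15$. These map
isomorphically to the Galois group, which is therefore $C_2\times C_2$.

We choose the lift $w$ that fixes the forms of weight one. The assertions about $P$, $a_6$, and
$\theta$ can be checked after an unramified extension, where they follow from the result just
quoted. Finally, $P/2=S$ because both are generated by $A_1$ and $A_3$.
\end{proof}

We also need a way to recognize $KO$. Let $Y=C\eta\wedge\mb S/2$. It has a $v_1$ self-map of degree
$2$ \cite{dm}.

\begin{prop}\label{prop:ko}
Let $G$ be a $K(1)$-local $C_2$-spectrum with even, torsion-free homotopy. Suppose that
\begin{enumerate}
\item $\pi_0(G\wedge Y)$ is a free $\mb F_2[C_2]$-module with invariants $(\pi_0G)/2$, and
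\item $\pi_0G^{hC_2}\to(\pi_0G)/2$ is surjective.
\end{enumerate}
Then $G^{hC_2}$ is a wedge of copies of $KO$ indexed by a basis of $(\pi_0G)/2$. Moreover,
$[KO,\Sigma KO]=0$.
\end{prop}

\begin{proof}
Let $X=G^{hC_2}$. By (1) and periodicity, $X\wedge Y$ has even homotopy with
$\pi_0(X\wedge Y)=(\pi_0G)/2$. So $X\wedge C\eta$ has even, torsion-free homotopy, and
$\pi_0X\to\pi_0(X\wedge C\eta)$ is onto by (2) and completeness.

We apply the long exact sequence of $C\eta$ to the maps
\[
\pi_{-4}X\xrightarrow{\eta}\pi_{-3}X\xrightarrow{\eta}\pi_{-2}X
\xrightarrow{\eta}\pi_{-1}X\xrightarrow{\eta}\pi_0X.
\]
The first is surjective, the third is bijective, and the fourth is injective. In particular
$2\pi_{-2}X=0$. The cokernel of the second embeds in the torsion-free group
$\pi_{-2}(X\wedge C\eta)$, so the second is also surjective. Since $\eta^4=0$, we get
$\pi_{-1}X=0$.

The operation $\psi^3-1$ is nilpotent on $\pi_*(KO/2)$. So $KO$ is the $2$-completed colimit of the
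fibers of $(\psi^3-1)^n$, and the successive quotients of these are copies of $L_{K(1)}\mb S$. As
$\pi_{-1}X=0$, every class in $\pi_0X$ extends over $KO$. Extending lifts of a basis gives a map
$\bigvee KO\to X$. After smashing with $Y$ it is an isomorphism on $\pi_0$, and hence on all
homotopy groups, so it is an equivalence.

The same filtration and the vanishing of $\pi_{-1}KO$ give $[KO,\Sigma KO]=0$. There is no
$\lim^1$-term because the tower of degree zero maps is surjective.
\end{proof}

\begin{thm}\label{thm:w}
There is an equivalence of $2$-complete spectra
\[
(\TAF^{15})^{w_{15}}\simeq\Tmf_0(3)\vee KO\vee KO.
\]
\end{thm}

\begin{proof}
We start with the homotopy of $E^{hw}$, following \cite[Section~13]{lawson}. Let $R=L_{K(1)}E$ be
the sections over the chart $\{a_1\neq0\}$. By Proposition~\ref{prop:w}, the cohomology of
$\langle w\rangle$ with coefficients in $R_*$ vanishes in odd degrees and is $F[v_1^{\pm1}]\tau^i$
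in degree $2i>0$. So $R^{hw}$ is an even ring. Let $J_*$ be the kernel of $\pi_*R^{hw}\to R_*$.

A complex orientation of $R^{hw}$ gives a ring map $MU^*(B\langle w\rangle)\to\pi_*R^{hw}$. The
Euler class represents $\tau$ and satisfies $[2](\tau)=0$. Multiplication by $2$ therefore carries
each filtration quotient of $J_*$ isomorphically to the next. So $J_*$ is torsion-free, and
$J_*/2=F[v_1^{\pm1}]\tau$.

Where $\theta$ is invertible, $\langle w\rangle$ has no higher cohomology. The Mayer-Vietoris
sequence for $\{a_1\neq0\}$ and $\{\theta\neq0\}$ then shows that, in nonnegative degrees,
$\pi_*E^{hw}$ is an extension of $P$ by $J_*$.

Here $Q=B$, so Proposition~\ref{prop:cofiber} gives an equivariant map $E\to B$ preserving $1$. By
Corollary~\ref{cor:linear}, the induced map $P/2\to A_B=S$ is $v_1$-linear and is an isomorphism mod
$v_1$. Hence $P\to\pi_{2*}B$ is an isomorphism, and so is $R_*^w\to\pi_*L_{K(1)}B$. Consider the
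fibers of
\[
E^{hw}\to B\qquad\text{and}\qquad R^{hw}\to L_{K(1)}B.
\]
The second, which we call $G$, has homotopy $J_*$. The first maps to it by an isomorphism in
nonnegative degrees. Both are local, so they are equivalent. Taking $C_2$-fixed points gives a fiber
sequence
\[
G^{hC_2}\to(\TAF^{15})^{w_{15}}\to\Tmf_0(3)
\]
whose connecting map factors through $(L_{K(1)}B)^{hC_2}$. We will check the hypotheses of
Proposition~\ref{prop:ko} for $G$ and for $L_{K(1)}B$. It then follows that
$G^{hC_2}\simeq KO\vee KO$ and that the connecting map is null.

For (1), the homology of $C\eta$ over an even ring is free on $1$ and $t_1$. Over $R$ or $L_{K(1)}B$
we have $\gamma t_1=t_1+v_1$, as in the proof of Proposition~\ref{prop:null}, and $v_1$ is a unit.
This settles $L_{K(1)}B$. For $G$, we have $\pi_*(G\wedge Y)=(J_*/2)\{1,t_1\}$ inside
$\pi_*(R^{hw}\wedge Y)$. The element $\gamma$ acts trivially on $J_*/2$, and $\pi_*R^{hw}$ acts on
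$J_*/2$ through $R_*^w$. So the same formula applies.

For (2), the ring $(\pi_0L_{K(1)}B)/2$ is generated by $v_2/v_1^3$. This lifts because $v_1$ and
$v_2$ lift to equivariant classes of degrees $\rho$ and $3\rho$. For $G$, let
\[
\epsilon=\mathrm{tr}(1)-2\in\pi_0\mb S^{hw}.
\]
By Quillen's formula $\mathrm{tr}(1)=[2](\tau)/\tau$ \cite{quillen}, its image in $J_0/2$ is
$v_1\tau$. For $f\in R_0^w$, the multiplicative norm for $C_2\times\langle w\rangle$ lifts $f^4$ to
$\pi_0(R^{hw})^{hC_2}$. The product of this lift with $\epsilon$ maps to zero in $\pi_0R^{hC_2}$,
because $\epsilon$ restricts to zero in $\pi_0\mb S$. It therefore comes from $\pi_0G^{hC_2}$. These
products map onto $J_0/2=Fv_1\tau$, since every element of $F$ is a fourth power.
\end{proof}

\begin{rmk}\label{rmk:shift}
The last theorem of \cite{lawson} gives the kernel of
$\pi_*(\TAF^{15})^{w_{15}}\to\pi_*\TAF^{15}$ as $\pi_*(\Sigma^2KO)\otimes W(\mb F_4)$, which vanishes
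in degree $0$. The class $\epsilon$ lies in this kernel in degree $0$, and it is nonzero because its
image in $J_0/2$ is nonzero. The copies of $KO$ thus occur without the double suspension.
\end{rmk}

\end{document}
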